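# Reachability Values of Stochastic BPA Games via Weakest Preconditions

Claude

*Autonomous unpublished manuscript*

## Abstract

Stochastic BPA games, also known as 1-exit recursive simple stochastic games, model recursive programs with probabilistic, angelic and demonic choice. Brázdil, Brožek, Kučera and Obdržálek solved almost-sure reachability for these games. They left open whether it is decidable that the reachability value is one, and whether quantitative reachability is decidable. We answer both questions by reading a CPS transformation as a weakest precondition transformer, following Kura. This turns a game into equations between functions of one real variable. We obtain three results. (1) The value can be computed to any precision, because piecewise linear invariants approach the least solution uniformly. (2) The value-one problem is in NP ∩ coNP, and in P when there is only one player. (3) Comparing the value with a rational strictly between 0 and 1 is undecidable. Comparing two values is undecidable even with only one player.

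## 1 Introduction

This paper studies the optimal probability of reaching a target in a recursive program whose procedures return no data. We show that this probability is computable, that equality with 1 is decidable, and that equality with 1/2 is not. All three proofs take place in the pure program produced by a CPS transformation.

**Background: recursive stochastic games.** Etessami and Yannakakis [10] showed that termination values of recursive Markov decision processes (MDPs) cannot be approximated when procedures have several exits. With a single exit, termination values of games are the least solution of finitely many min/max polynomial equations, and they can be compared with rationals in PSPACE. Single-exit games are equivalent to *stochastic BPA games*, which are pushdown games without control states.

**Problem.** Reachability is harder than termination, because the best move can depend on the whole stack. Almost-sure reachability was solved for BPA MDPs in [4] and for BPA games in [5]. However, the value can be 1 although no strategy wins almost surely. Two questions are left open in [5]:

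1. Is it decidable whether the reachability value of a configuration is 1?
2. Is quantitative reachability decidable?

To our knowledge, the first question was open even for MDPs (see also [9]), and no algorithm was known for approximating the value.

**Our result.** Kura [14] showed that a CPS transformation computes weakest preconditions when its answer type is interpreted as an algebra of truth values. We take the algebra $[0,1]$ with weighted sums, maximum and minimum. A procedure that returns no data has a postcondition consisting of one number. Its CPS translation is therefore a function $[0,1]\to[0,1]$, and the entire stack below it is summarised by the argument.

The linear order on this argument gives our positive results. Whether a value exceeds a given level is described by one threshold per procedure, so finite certificates can rule out spurious solutions. The unbounded precision of the argument gives our negative result. A random stack can probe arbitrarily remote digits of a value of the game, and recursion can feed these digits back into that value.

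| Problem | One player | Two players | Theorem |
|---|---|---|---|
| Approximating the value | computable | computable | 6.2 |
| Value $=1$ | P | NP ∩ coNP | 6.3 |
| One value exceeds another | $\Sigma^0_1$-complete | $\Sigma^0_1$-complete | 6.4 |
| Value exceeds a rational | open; see §2.3 | $\Sigma^0_1$-complete | 6.4 |

We make three contributions.

- We prove that piecewise linear invariants are complete up to any positive error. This yields an approximation algorithm.
- We answer question 1 positively, with the same complexity as qualitative termination.
- We answer question 2 negatively and determine its exact degree of undecidability.

## 2 Examples of Verification Problems

We write $+_p$ for probabilistic choice and $\sqcup$ for a choice of the maximising player. The command $\mathbf{exit}(e)$ stops the whole program with payoff $e$. The number $f_X(v)$ is the value of calling $X$ when returning from the call is worth $v$. Divergence is worth 0.

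### 2.1 Value One without an Optimal Strategy

The following phenomenon is known from [4]. Let
$$Y:=\mathbf{exit}(1)+_{1/2}\mathbf{skip},\qquad X:=\mathbf{skip}\sqcup(X;Y).$$
The CPS equations are $f_Y(v)=(1+v)/2$ and $f_X(v)=\max(v,f_X(f_Y(v)))$. Their least solution has $f_X\equiv1$. The player can push any finite number of copies of $Y$ before running them, but cannot win almost surely.

### 2.2 Spurious Solutions

For $X:=\mathbf{skip}+_{1/3}(X;X)$, the equation is $f_X(v)=v/3+\frac23f_X(f_X(v))$. Its least solution is $v/2$, but $v$ and $(1+v)/2$ are solutions too. Iterating the equations from above therefore does not approximate the value.

### 2.3 Decisions That Read the Stack

Fix rationals $0<\lambda<1/2$ and $\theta\in[0,1]$. Let $C_i:=\mathbf{skip}+_\lambda\mathbf{exit}(i)$ for $i=0,1$, and
$$\begin{aligned}
L&:=\big((L;C_0)+_{1/2}(L;C_1)\big)+_{2\lambda}\big(\mathbf{skip}\sqcup\mathbf{exit}(\theta)\big),\\
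X&:=(L;\mathbf{exit}(\lambda))+_{1/2}(L;\mathbf{exit}(1-\lambda)).
\end{aligned}$$
The maps $f_{C_0}(v)=\lambda v$ and $f_{C_1}(v)=\lambda v+1-\lambda$ generate a Cantor set. The program selects each gap $(a,b)$ of this set with probability $b-a$. The player then compares $\theta$ with a random endpoint of that gap. Hence
$$f_X(0)=\sum_{(a,b)}(b-a)\frac{\max(\theta,a)+\max(\theta,b)}2\ \ge\ \int_0^1\max(\theta,x)\,dx=\frac{1+\theta^2}2 .$$
Equality holds exactly when $\theta$ lies in no gap, that is, when $\theta$ belongs to the Cantor set. After rescaling, this membership question is the nontrivial case of the target discounted-sum problem [3]. So that problem reduces to comparing a one-player value with a rational.

## 3 Source Language

### 3.1 Syntax

**Definition 3.1 (programs).** A *program* is a finite set $\Gamma$ of procedures. Each $X\in\Gamma$ has one definition, of one of the forms
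$$\mathbf{skip},\qquad\mathbf{exit}(e),\qquad Y;Z,\qquad Y+_pZ,\qquad Y\sqcup Z,\qquad Y\sqcap Z.$$
Here $e\in[0,1]$ and $p\in(0,1)$ are rational, and $Y,Z\in\Gamma$ are the *children* of $X$. A program is *one-player* if it omits $\sqcup$ or omits $\sqcap$.

Nested expressions and finite rational lotteries abbreviate auxiliary procedures.

### 3.2 Semantics

A *configuration* is a stack $\gamma\in\Gamma^*$, with its top on the left. A step depends on the definition of the top symbol.

- $\mathbf{skip}$ pops the symbol, and $\mathbf{exit}(e)$ ends the play.
- $Y;Z$ replaces the symbol by $YZ$.
- $Y+_pZ$ replaces it by $Y$ with probability $p$, and otherwise by $Z$.
- For $Y\sqcup Z$, player Max chooses the replacement. For $Y\sqcap Z$, player Min does.

Strategies may be randomised and may depend on the history.

## 4 Weakest Precondition Transformers

**Definition 4.1.** Fix a *postcondition* $v\in[0,1]$. A play has payoff $e$ if it ends at $\mathbf{exit}(e)$, payoff $v$ if it empties the stack, and payoff 0 if it is infinite. Define
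$$\mathrm{wp}[\gamma](v)=\sup_{\text{Max}}\ \inf_{\text{Min}}\ \mathbb E_\gamma[\text{payoff}],\qquad \mathrm{val}(\gamma)=\mathrm{wp}[\gamma](0).$$

**Remark 4.2.** These are the reachability values of stochastic BPA games. A target symbol becomes $\mathbf{exit}(1)$. If the empty stack is a target, we put $\mathbf{exit}(1)$ at the bottom. A regular target, given by a deterministic automaton reading the stack from the bottom, reduces to target symbols by recording automaton states on the stack [5]. Conversely, $\mathbf{exit}(e)$ is a lottery between a target symbol and a looping symbol. These translations take polynomial time.

## 5 CPS Transformation

### 5.1 Target Domain

Let $\mathcal L$ be the set of nondecreasing 1-Lipschitz functions $[0,1]\to[0,1]$, ordered pointwise. It is closed under composition, convex combinations, and nonempty suprema and infima. For $k\in\mathcal L$ we put $k(v)=k(1)$ when $v>1$. *Piecewise linear* always means with finitely many pieces. We write $x^+=\max(x,0)$.

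### 5.2 CPS

In [14], a computation of unit type is translated to a term of type $(1\to\mathbf{Prop})\to\mathbf{Prop}$. With $\mathbf{Prop}=[0,1]$, the translation of a program is the following operator.

**Definition 5.1.** Define $\Phi:\mathcal L^\Gamma\to\mathcal L^\Gamma$ by cases on the definition of $X$:

| $X$ | $(\Phi k)_X(v)$ |
|---|---|
| $\mathbf{skip}$ | $v$ |
| $\mathbf{exit}(e)$ | $e$ |
| $Y;Z$ | $k_Y(k_Z(v))$ |
| $Y+_pZ$ | $p\,k_Y(v)+(1-p)\,k_Z(v)$ |
| $Y\sqcup Z$ | $\max(k_Y(v),k_Z(v))$ |
| $Y\sqcap Z$ | $\min(k_Y(v),k_Z(v))$ |

An *invariant* is an element $u\in\mathcal L^\Gamma$ with $\Phi u\le u$.

The operator $\Phi$ is monotone, and it is continuous for uniform convergence. The iterates $f^j=\Phi^j(0)$ increase, and by equicontinuity they converge uniformly. Their limit $f$ is a fixed point that lies below every invariant.

## 6 Solving Reachability through the CPS Transformation

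### 6.1 Soundness

The next statement is the operational counterpart, for our language, of the main theorem of [14]. We prove it directly.

**Proposition 6.1.** $\mathrm{wp}[X_1\cdots X_s]=f_{X_1}\circ\cdots\circ f_{X_s}$.

*Proof.* Let $u$ be an invariant. Give each stack $Y_1\cdots Y_i$ the score $u_{Y_1}\circ\cdots\circ u_{Y_i}(v)$, and give a finished play its payoff. If Min always chooses the smaller score, the score is a nonnegative supermartingale. The expected payoff is thus at most the initial score. Taking $u=f$ proves $\le$.

For the converse, label the initial symbols with an integer $j$, and give the children of a symbol labelled $i$ the label $i-1$. Score a stack as before, now using $f^i_Y$ for a symbol $Y$ labelled $i$. Within boundedly many steps, the play either ends or reaches a top symbol labelled 0, where the score is 0. Until then, the score is a submartingale if Max always chooses the larger score. So Max can guarantee $f^j_{X_1}\circ\cdots\circ f^j_{X_s}(v)$. Let $j\to\infty$. ∎

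### 6.2 Main Results

**Theorem 6.2 (approximation).** For every program and every $\varepsilon>0$, there is a piecewise linear invariant $u$ with $f\le u\le f+\varepsilon$. Moreover, given a program, a procedure $X$ and a rational $\varepsilon>0$, one can compute a rational $q$ with $q\le\mathrm{val}(X)<q+\varepsilon$.

*Proof.* The first claim is proved in Appendix B. For the second, run through $j=1,2,\dots$ and compute the rational $q_j=f^j_X(0)$. Test whether there is an invariant $u$ with at most $j$ linear pieces per component and with $u_X(0)<q_j+\varepsilon$. This is a first-order sentence over the reals, quantifying over the breakpoints and the values at them, so it is decidable [18]. By the first claim, some test succeeds. Return that $q_j$. ∎

The invariant found by the algorithm can be taken to have algebraic coefficients. The proof of Proposition 6.1 then gives computable $\varepsilon$-optimal strategies for both players.

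**Theorem 6.3 (value one).** Deciding whether $\mathrm{val}(X)=1$ is polynomial-time Turing equivalent to deciding whether the termination value of a 1-exit recursive simple stochastic game is 1. In particular, the problem is in NP ∩ coNP. For one-player programs it is in P.

*Proof.* See Appendix C. ∎

**Theorem 6.4 (exact comparison).**

1. Deciding whether $\mathrm{val}(X)>\mathrm{val}(Y)$ is $\Sigma^0_1$-complete, even for programs with one occurrence of $\sqcup$ and none of $\sqcap$.
2. Fix a rational $q\in(0,1)$. The problems $\mathrm{val}(X)>q$ and $\mathrm{val}(X)<q$ are $\Sigma^0_1$-complete, and $\mathrm{val}(X)=q$ is $\Pi^0_1$-complete.

*Proof.* Membership follows from Theorem 6.2. Hardness is proved in Appendix D. ∎

## 7 Related Work

### 7.1 Recursive and Branching Games

The closest works are [4, 5], which decide the existence of almost-sure and positive-probability winning strategies. We use the qualitative termination algorithms of [10] as a subroutine. Reachability values of branching MDPs can be approximated in polynomial time [9]. There, all individuals evolve simultaneously, whereas a stack symbol runs only if the symbols above it return. The two models agree on termination but not on reachability.

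### 7.2 CPS Transformations and Weakest Preconditions

Our starting point is [14]. Expectation transformers for probabilistic and nondeterministic choice are developed in [15], and for recursive probabilistic programs in [16]. Kobayashi, Dal Lago and Grellois [13] characterise termination probabilities of higher-order programs by equations on real functions, and prove almost-sure termination undecidable at order two. Our programs have no higher-order parameters. Their transformers are nonlinear because of the players.

### 7.3 Proof Techniques

Invariants are the usual certificates for upper bounds. Piecewise linear templates for probabilistic loops appear in [1]. Our way of lowering an invariant is modelled on the deflation of end components in finite games [12]. The one-parameter comparison in Appendix B is in the style of the sliding method for differential equations [2], and the rankings in Appendix C resemble progress measures [11]. Appendix D uses Conway's arithmetic encoding of register machines [7, 8].

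## 8 Conclusions and Future Work

Reachability values of stochastic BPA games are computable, their value-one problem is decidable, and their exact threshold problem is undecidable. Qualitative termination is at least as hard as Condon's problem for finite games [6, 10], so a polynomial-time algorithm for the two-player case of Theorem 6.3 would also put that problem in P.

Two questions remain. Our proof of Theorem 6.2 gives no complexity bound. We also do not know whether comparing a one-player value with a rational is decidable. By Section 2.3, a decision procedure would solve the target discounted-sum problem.

## References

1. K. Batz, M. Chen, S. Junges, B. L. Kaminski, J.-P. Katoen, C. Matheja. Probabilistic program verification via inductive synthesis of inductive invariants. TACAS 2023.
2. H. Berestycki, L. Nirenberg. On the method of moving planes and the sliding method. *Bol. Soc. Brasil. Mat.* 22, 1991.
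3. U. Boker, T. A. Henzinger, J. Otop. The target discounted-sum problem. LICS 2015.
4. T. Brázdil, V. Brožek, V. Forejt, A. Kučera. Reachability in recursive Markov decision processes. *Inf. Comput.* 206, 2008.
5. T. Brázdil, V. Brožek, A. Kučera, J. Obdržálek. Qualitative reachability in stochastic BPA games. *Inf. Comput.* 209, 2011.
6. A. Condon. The complexity of stochastic games. *Inf. Comput.* 96, 1992.
7. J. H. Conway. Unpredictable iterations. *Proc. Number Theory Conference*, Boulder, 1972.
8. J. H. Conway. FRACTRAN: a simple universal programming language for arithmetic. In *Open Problems in Communication and Computation*, Springer, 1987.
9. K. Etessami, A. Stewart, M. Yannakakis. Greatest fixed points of probabilistic min/max polynomial equations, and reachability for branching Markov decision processes. *Inf. Comput.* 261, 2018.
10. K. Etessami, M. Yannakakis. Recursive Markov decision processes and recursive stochastic games. *J. ACM* 62(2), 2015.
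11. M. Jurdziński. Small progress measures for solving parity games. STACS 2000.
12. E. Kelmendi, J. Krämer, J. Křetínský, M. Weininger. Value iteration for simple stochastic games: stopping criterion and learning algorithm. CAV 2018.
13. N. Kobayashi, U. Dal Lago, C. Grellois. On the termination problem for probabilistic higher-order recursive programs. LICS 2019; arXiv:1811.02133.
14. S. Kura. A category-theoretic framework for syntactic computation of generic weakest preconditions. arXiv preprint, first version 2023.
15. A. McIver, C. Morgan. *Abstraction, Refinement and Proof for Probabilistic Systems*. Springer, 2005.
16. F. Olmedo, B. L. Kaminski, J.-P. Katoen, C. Matheja. Reasoning about recursive probabilistic programs. LICS 2016.
17. K. F. Roth. Rational approximations to algebraic numbers. *Mathematika* 2, 1955.
18. A. Tarski. *A Decision Method for Elementary Algebra and Geometry*. University of California Press, 1951.

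## A Properties of Transformers

The function $f_X(v)-v$ is continuous and nonincreasing. So the fixed points of $f_X$ form a nonempty interval $[l_X,m_X]$, with $f_X(v)>v$ below it and $f_X(v)<v$ above it. Also $f_X(0)\le l_X$.

**Lemma A.1 (shape).**

1. For $\lambda,v\in[0,1]$, we have $f_X(\lambda v)\ge\lambda f_X(v)$ and $f_X(\lambda v+1-\lambda)\le\lambda f_X(v)+1-\lambda$.
2. If $0\le a<b$ and $f_X(b)-f_X(a)=b-a$, then $f_X(a)=a$.
3. If $f_X(0)<1$, then $f_X(v)<1$ for all $v<1$.

*Proof.* The inequalities in (1) hold for constants and for the identity. They are preserved by the operations defining $\Phi$ and by limits.

In (2), necessarily $b\le1$. The first inequality of (1), with $v=b$ and $\lambda=a/b$, gives $f_X(a)\ge a$. The second, with $v=a$ and $\lambda=(1-b)/(1-a)$, gives $f_X(b)\le b$, and hence $f_X(a)\le a$.

For (3), the second inequality gives $f_X(v)\le(1-v)f_X(0)+v$. ∎

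**Lemma A.2 (lowering).** Let $u$ be an invariant and $\Delta\subseteq\Gamma$. For each $X\in\Delta$, let $h_X:[0,b_X]\to[0,\infty)$ be nondecreasing, 1-Lipschitz and piecewise linear. Say that $k\in\mathcal L^\Gamma$ *obeys* $h$ if $k_X\le h_X$ on $[0,b_X]$ for all $X\in\Delta$.

Suppose that $\Phi k$ obeys $h$ whenever $k\le u$ and $k$ obeys $h$. Then some invariant $u'\le u$ obeys $h$. It is piecewise linear if $u$ is.

*Proof.* Extend $h_X$ with slope 1 beyond $b_X$. On $[0,1]$, put $u'_X=\min(u_X,h_X)$ for $X\in\Delta$, and $u'_X=u_X$ otherwise. Then $u'$ obeys $h$, and hence so does $\Phi u'$. By the Lipschitz property, $(\Phi u')_X\le h_X$ also holds beyond $b_X$. Since $\Phi u'\le\Phi u\le u$, we get $\Phi u'\le u'$. ∎

**Definition A.3.** The *termination vector* of a partition $(\Gamma_0,\Gamma_1,\Gamma_2)$ of $\Gamma$ is the least $\tau\in[0,1]^\Gamma$ satisfying the following equations. On $\Gamma_0$ we have $\tau_X=0$, and on $\Gamma_2$ we have $\tau_X=1$. For $X\in\Gamma_1$, in the six cases of Definition 3.1 respectively,
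$$\tau_X=1,\quad 0,\quad \tau_Y\tau_Z,\quad p\tau_Y+(1-p)\tau_Z,\quad \max(\tau_Y,\tau_Z),\quad \min(\tau_Y,\tau_Z).$$
The partition is *closed* if every $X\in\Gamma_1$ satisfies these conditions:

- $X$ is not an exit;
- if $X$ is $Y;Z$ or $Y+_pZ$, both children are in $\Gamma_1$;
- if $X$ is $Y\sqcup Z$, neither child is in $\Gamma_2$;
- if $X$ is $Y\sqcap Z$, some child is not in $\Gamma_2$.

**Lemma A.4.** Let $\tau$ be the termination vector of a partition.

1. If $0<c\le1$ and $f_X(c)\ge c$ on $\Gamma_2$, then $f_X(c)\ge\tau_Xc$ for all $X$.
2. Suppose that the partition is closed, that $u$ is an invariant, that $0\le a<b\le1$, and that $u_X(b)\le a$ on $\Gamma_0$. Then some invariant $u'$ satisfies $u'_X(b)\le a+\tau_X(b-a)$ on $\Gamma_1$. It is piecewise linear if $u$ is.

*Proof.* (1) Put $\sigma_X=\min(1,f_X(c)/c)$. By Lemma A.1(1),
$$f_Y(f_Z(c))\ge f_Y(\sigma_Zc)\ge\sigma_Z\sigma_Yc .$$
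So $\sigma_X$ is at least the right-hand side of its equation when $X$ is a sequence. The same is immediate in the other cases. Hence $\tau\le\sigma$.

(2) Put $h_X(v)=a+\tau_X(v-a)^+$ on $[0,b]$, and apply Lemma A.2 with $\Delta=\Gamma_1$. If $k\le u$ obeys $h$, then $k_X\le h_X$ holds on $\Gamma_0$ as well. For $\mathbf{skip}$ we have $v\le h_X(v)$. For a sequence, $h_Y\circ h_Z=h_X$. The three choices follow from closedness and the equations for $\tau$. In particular, if a child of a $\sqcap$ is in $\Gamma_2$, then $\tau_X$ equals $\tau$ of the other child. ∎

## B Proof of Theorem 6.2

### B.1 Outline of the Proof

Let $\mathcal P$ be the set of piecewise linear invariants. It contains the constant vector 1, and it is closed under binary minima and under $\Phi$. Define
$$g=\inf\mathcal P,\qquad \Lambda_X=\inf\{d\ge0: u_X(d)\le d\text{ for some }u\in\mathcal P\}\le1 .$$
We record three facts.

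- Finitely many upper bounds, each satisfied by a member of $\mathcal P$, are satisfied by a single member.
- By equicontinuity, $g$ is therefore a uniform limit of members of $\mathcal P$. Since $g\le\Phi u$ for all $u\in\mathcal P$, it follows that $g\le\Phi g$.
- For every $d>\Lambda_X$, some $u\in\mathcal P$ has $u_X(d)\le d$, by the Lipschitz property. In particular, $g_X(x)\le\max(x,\Lambda_X)$.

It suffices to prove $g\le f$. We compare them through the increasing maps
$$\varphi_t(x)=x+t\sqrt{1+x}\qquad(x\ge0,\ 0\le t\le1).$$
Call $t$ *good* if, for all $X$ and all $v\in[0,1]$,
$$g_X(\varphi_t(v))\le\varphi_t(f_X(v))\qquad\text{and}\qquad\Lambda_X\le\varphi_t(l_X).\tag{G}$$
The first inequality then holds for $v>1$ too, because both sides equal their values at 1.

The good parameters form a closed set. It contains 1, since $\varphi_1\ge1$. We show that no positive parameter is the least good one. Then 0 is good, which gives $g\le f$.

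### B.2 Proofs

Fix a good $t>0$ and write $\varphi=\varphi_t$. This map is strictly concave and satisfies $\varphi(x)>x$. If $X$ is $Y+_pZ$, then
$$\begin{aligned}
g_X(\varphi(v))&\le p\,g_Y(\varphi(v))+(1-p)\,g_Z(\varphi(v))\\
&\le p\,\varphi(f_Y(v))+(1-p)\,\varphi(f_Z(v))\ \le\ \varphi(f_X(v)).
\end{aligned}\tag{J}$$
If the two ends are equal, then $f_Y(v)=f_Z(v)=f_X(v)$, and the first inequality of (G) is an equality at $v$ for both children.

**Lemma B.1.** For every $X$:

1. if $v\in[0,1]$ and $f_X(v)\ne v$, then $g_X(\varphi(v))<\varphi(f_X(v))$;
2. $\Lambda_X<\varphi(l_X)$.

*Proof.* Fix a level $c\in[0,1]$. Define
$$\Delta=\{X:f_X(0)\le c\},\qquad \beta_X=\max\{v\in[0,1]:f_X(v)\le c\}\quad(X\in\Delta).\tag{T}$$
By (G), $g_X(\varphi(\beta_X))\le\varphi(c)$. Call $X\in\Delta$ *tight* if equality holds.

By continuity, we can choose $\eta>0$ and $0\le d<\varphi(c)$ such that

- $g_X(\varphi(\beta_X+\eta))<d$ for every $X\in\Delta$ that is not tight;
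- $\varphi(\beta_X+\eta)<d$ whenever $\beta_X<c$.

Put $b_X=d$ if $\beta_X=c$, and $b_X=\varphi(\beta_X+\eta)$ otherwise. Then $b_X\le\varphi(\beta_X+\eta)$, and $\beta_X\le\beta_W$ implies $b_X\le b_W$.

Choose $u\in\mathcal P$ such that $u_X(b_X)\le d$ for all $X\in\Delta$ that are not tight, and
$$u_Z(\varphi(\beta_X+\eta))\le\varphi(f_Z(\beta_X)+\eta)\qquad(X\in\Delta,\ Z\in\Gamma).\tag{U}$$
Each bound in (U) can be met. If $f_Z(\beta_X+\eta)<f_Z(\beta_X)+\eta$, then $g$ satisfies the bound strictly, by (G). Otherwise Lemma A.1(2) gives $f_Z(\beta_X)=\beta_X$. The bound then reads $u_Z(x)\le x$ at the point $x=\varphi(\beta_X+\eta)>\varphi(l_Z)\ge\Lambda_Z$.

We apply Lemma A.2 with $h_X\equiv d$ on $[0,b_X]$. Suppose that $k\le u$ obeys $h$. For $X\in\Delta$ and any $W$,
$$f_W(\beta_X)\le c\quad\Longrightarrow\quad k_W(b_X)\le d,\tag{$*$}$$
because the premise gives $W\in\Delta$ and $\beta_X\le\beta_W$.

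We must show $(\Phi k)_X(b_X)\le d$ for $X\in\Delta$. If $X$ is not tight, this follows from $\Phi k\le u$. For tight $X$ we distinguish cases.

- **Skip.** Here $\beta_X=c$ and $b_X=d$, so the bound holds.
- **Exit.** We have $g_X\le e\le c<\varphi(c)$, so $X$ is not tight.
- **$Y\sqcup Z$ or $Y\sqcap Z$.** Apply $(*)$ to both children, or to the minimising child, respectively.
- **$Y+_pZ$.** Tightness forces $f_X(\beta_X)=c$ and equality in (J) at $\beta_X$. So $(*)$ applies to both children.
- **$Y;Z$.** Put $w=f_Z(\beta_X)$. Then $Y\in\Delta$ and $w\le\beta_Y$. It suffices to show $k_Z(b_X)\le b_Y$. If $\beta_Y=c$, this is $(*)$ for $Z$. Otherwise (U) gives $k_Z(b_X)\le\varphi(w+\eta)\le b_Y$.

Thus some $u'\in\mathcal P$ satisfies $u'_X(b_X)\le d$ for all $X\in\Delta$.

For (1), take $c=f_X(v)$, so that $v\le\beta_X$. If $\beta_X\ne c$, then $\varphi(v)\le b_X$, and so $g_X(\varphi(v))\le d<\varphi(c)$. If $\beta_X=c$, then $v<c$ and $\Lambda_X\le d$. Hence $g_X(\varphi(v))\le\max(\varphi(v),d)<\varphi(c)$.

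For (2), take $c=l_X$. Then $\beta_X\ge c$, so $b_X\ge d$ and $u'_X(d)\le d$. Hence $\Lambda_X\le d<\varphi(l_X)$. ∎

**Lemma B.2.** If $m_X<1$, then $g_X(\varphi(m_X))<\varphi(m_X)$.

*Proof.* Put $c=m_X$ and $b=\varphi(c)$. Suppose that $g_X(b)\ge b$, so that $0<b\le1$. Define
$$\Gamma_0=\{W:g_W(b)<b\},\qquad\Gamma_1=\{W\notin\Gamma_0:f_W(c)=c\},$$
and let $\Gamma_2$ contain the other procedures. Then $X\in\Gamma_1$. By (G), we have $g_W(b)=b$ on $\Gamma_1$ and $f_W(c)>c$ on $\Gamma_2$.

We check that the partition is closed. Let $W\in\Gamma_1$.

- If $W$ were an exit, then $g_W\le c<b$, which is impossible.
- For $\sqcup$, both children have $f$-value at most $c$ at $c$. For $\sqcap$, one child does. Such children are outside $\Gamma_2$.
- For $+_p$, equality holds in (J) at $c$. So both children are in $\Gamma_1$.
- If $W$ is $Y;Z$, put $w=f_Z(c)$. Then
$$b\le g_Y(g_Z(b))\le g_Y(\varphi(w))\le\varphi(f_Y(w))=b.$$
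Lemma B.1(1) forces $w=f_Y(w)=c$, so $Y\in\Gamma_1$. By Lemma B.1(2), $\Lambda_Y<b$, and so $g_Y(x)<b$ for all $x<b$. Hence $g_Z(b)\ge b$, and $Z\in\Gamma_1$.

Choose $a\in[0,b)$ and $u\in\mathcal P$ with $u_W(b)\le a$ on $\Gamma_0$. Lemma A.4(2) gives $b=g_X(b)\le a+\tau_X(b-a)$, so $\tau_X=1$.

By continuity, some $c'\in(c,1]$ satisfies $f_W(c')\ge c'$ on $\Gamma_2$. Lemma A.4(1) gives $f_X(c')\ge c'$, which contradicts $c'>m_X$. ∎

*Proof of the first claim of Theorem 6.2.* By Lemma B.1(2), there is $\delta\in(0,t)$ such that $\Lambda_X<\varphi_s(v)$ for all $X$, all $s\in[t-\delta,t]$ and all $v\ge\max(0,l_X-\delta)$. This gives the second inequality of (G) for $s$. If in addition $v\le m_X$, then
$$g_X(\varphi_s(v))\le\varphi_s(v)\le\varphi_s(f_X(v)).$$

The remaining arguments lie in the compact set $[0,l_X-\delta]\cup[m_X,1]$, where the second interval is omitted if $m_X=1$. On this set the first inequality of (G) is strict at $t$, by Lemmas B.1 and B.2. It therefore holds for all $s$ close to $t$.

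So some $s<t$ is good. By Section B.1, $g=f$, and $f$ is a uniform limit of members of $\mathcal P$. ∎

## C Proof of Theorem 6.3

### C.1 Outline of the Proof

We use the following result.

**Theorem C.1 (Etessami and Yannakakis [10]).** Least solutions of equation systems of the form in Definition A.3 are termination values of 1-exit recursive simple stochastic games. Whether a given coordinate equals 1 is decidable in NP ∩ coNP, and in P if either max or min is absent.

The *grade* of a procedure is
$$T^*_X=\begin{cases}0&\text{if }m_X<1,\\ 1&\text{if }l_X<m_X=1,\\ 2&\text{if }f_X(0)<l_X=1,\\ 3&\text{if }f_X(0)=1.\end{cases}$$
We characterise $T^*$ as the greatest map satisfying three finite conditions, and compute it by descending from the constant map 3.

Let $n=|\Gamma|$, and put $\kappa(0)=n+2$, $\kappa(1)=n+1$, $\kappa(2)=n$ and $\kappa(3)=0$.

**Definition C.2.** Let $T:\Gamma\to\{0,1,2,3\}$. A *$T$-ranking* is a map $r:\Gamma\to\{0,\dots,n+2\}$ such that $r_X\le\max(\kappa(T_X),R_X)$ for all $X$. Here $R_X$ is $n+1$ for $\mathbf{skip}$ and $0$ for an exit. It is $\min(r_Y,r_Z)$ for $\sqcup$ and $+_p$, and $\max(r_Y,r_Z)$ for $\sqcap$. For $Y;Z$, it is the largest of 0 and the following numbers whose conditions hold:

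- (a) $n+2$, if $r_Y=n+2$, or if $r_Y\ge1$ and $T_Z=0$;
- (b) $r_Z$, if $r_Y\ge n+1$;
- (c) $r_Y$, if $T_Z\le1$;
- (d) $r_Y-1$, if $T_Z\le2$.

The bound on $r_X$ is nondecreasing in $r$ and nonincreasing in $T$. So there is a greatest $T$-ranking, and downward iteration computes it in polynomial time.

**Definition C.3.** The map $T$ is *consistent* if the following hold at every $X$.

- **(C1)** If $X$ is $\mathbf{exit}(e)$ with $e<1$, then $T_X=0$. If $X$ is $Y+_pZ$, then $T_X\ge1$ implies $T_Y,T_Z\ge1$, and $T_X=3$ implies $T_Y=T_Z=3$.
- **(C2)** If $T_X=1$, then $\tau^T_X=1$. Here $\tau^T$ is the termination vector of the partition $(T^{-1}(0),T^{-1}(1),T^{-1}\{2,3\})$.
- **(C3)** Every $T$-ranking satisfies $r_X\le\kappa(T_X)$.

### C.2 Proofs

**Lemma C.4.** The map $T^*$ is consistent.

*Proof.* Condition (C1) is immediate.

For (C2), we first show that the partition is closed. Let $X$ have grade 1, so that $f_X$ fixes both $l=l_X<1$ and 1. Then $X$ is not an exit.

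- For $\sqcup$, both children have value at most $l$ at $l$. For $\sqcap$, one child does. Such children have grade at most 1.
- For $+_p$, both children fix 1, so they lie above the identity. Hence both fix $l$, and have grade 1.
- For $Y;Z$, the Lipschitz property forces $f_Z(1)-f_Z(l)=1-l$. By Lemma A.1(2), $f_Z$ fixes $l$ and 1. Therefore $f_Y$ does too.

Now apply Lemma A.4(2) with $u=f$, $b=1$ and $a<1$ sufficiently close to 1. Since $f$ is the least invariant, we get $1\le a+\tau^{T^*}_X(1-a)$. This proves (C2).

For (C3), choose $b_1\in[0,1)$ with $b_1\ge f_Z(1)$ for all $Z$ of grade 0, and $b_1\ge l_Z$ for all $Z$ of grade at most 1. For $1\le i\le n$, put
$$b_{i+1}=\max\big(\{b_i\}\cup\{f_Z(b_i):T^*_Z\le2\}\big).$$
These numbers are below 1 by Lemma A.1(3). Put $d=b_{n+1}$ and $b_{n+2}=1$.

Let $r$ be a $T^*$-ranking. We apply Lemma A.2 with $u=f$, $\Delta=\{X:r_X\ge1\}$ and $h_X\equiv d$ on $[0,b_{r_X}]$. Suppose that $k\le f$ obeys $h$, and let $X\in\Delta$.

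If $r_X\le\kappa(T^*_X)$, then $(\Phi k)_X(b_{r_X})\le f_X(b_{r_X})\le d$, by the choice of the $b_i$. Otherwise $r_X\le R_X$. The required bound is then immediate for $\mathbf{skip}$ and for the three choices. For a sequence, each of (a)–(d) gives $r_Y\ge1$ and $k_Z(b_{r_X})\le b_{r_Y}$, which suffices:

- in (a), either $b_{r_Y}=1$ or $k_Z\le b_1$;
- in (b), $k_Z(b_{r_X})\le d\le b_{r_Y}$;
- in (c), $f_Z(b_{r_X})\le b_{r_X}\le b_{r_Y}$;
- in (d), $f_Z(b_{r_X})\le b_{r_X+1}\le b_{r_Y}$.

Hence $f_X(b_{r_X})\le d<1$ on $\Delta$. So $r_X\ge1$ implies $T^*_X\le2$, while $r_X\ge n+1$ implies $T^*_X\le1$, and $r_X=n+2$ implies $T^*_X=0$. This is (C3). ∎

**Lemma C.5.** Every consistent $T$ satisfies $T\le T^*$.

*Proof.* Let $c$ be the least element of
$$\{1\}\cup\{m_X:T_X=1\}\cup\{l_X:T_X=2\}\cup\{f_X(0):T_X=3\}.$$
We must show that $c=1$. Suppose that $c<1$. By the definition of $c$:

- if $T_W\ge1$, then $f_W(v)\ge\min(v,c)$ for all $v$;
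- if $T_W\ge2$, then $f_W(v)>v$ for all $v<c$;
- if $T_W=3$, then $f_W\ge c$.

Define $\Delta$ and $\beta_X$ at level $c$ by (T). Put $r_X=0$ outside $\Delta$, and for $X\in\Delta$ put
$$r_X=\begin{cases}|\{W\in\Delta:\beta_W\le\beta_X\}|&\text{if }\beta_X<c,\\ n+1&\text{if }\beta_X=c,\\ n+2&\text{if }\beta_X>c.\end{cases}$$
Then $f_W(\beta_X)\le c$ implies $r_X\le r_W$. We check that $r$ is a $T$-ranking. Let $X\in\Delta$.

- **Skip.** Here $\beta_X=c$, so $r_X=n+1$.
- **Exit.** Here $e\le c<1$, so $T_X=0$ by (C1).
- **$\sqcup$ and $\sqcap$.** Apply the implication just noted to both children, or to the minimising child.
- **$Y+_pZ$.** If $T_X=0$, or if $\beta_X<c$ and $T_X\le2$, then $r_X\le\kappa(T_X)$. In the remaining cases, (C1) shows that $f_Y(\beta_X)$ and $f_Z(\beta_X)$ are at least $c$. Their weighted average is at most $c$, so both equal $c$. Hence $r_X\le\min(r_Y,r_Z)$.
- **$Y;Z$.** We have $Y\in\Delta$ and $w=f_Z(\beta_X)\le\beta_Y$. If $\beta_Y>c$ or $T_Z=0$, use (a). If $\beta_Y=c$, then $r_X\le r_Z$, and we use (b). Otherwise $w\le\beta_Y<c$. This forces $T_Z\in\{1,2\}$ and $\beta_X\le w$, with strict inequality when $T_Z=2$. Use (c) or (d), respectively.

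By (C3), $T_X=3$ implies $f_X(0)>c$. Likewise, $T_X=2$ implies $f_X(c)>c$, and so $l_X>c$. Therefore
$$c'=\min(\{1\}\cup\{l_X:T_X\ge2\})>c.$$
Lemma A.4(1) at $c'$, together with (C2), gives $m_X\ge c'$ whenever $T_X=1$. Every number in the definition of $c$ thus exceeds $c$, a contradiction. ∎

*Proof of Theorem 6.3.* Start with $T\equiv3$. While one of (C1)–(C3) fails at some $X$, decrease $T_X$ by one.

We claim that $T\ge T^*$ throughout. Suppose that $T\ge T^*$ and $T_X=T^*_X$. Then a failure at $X$ for $T$ is also a failure for $T^*$. This is clear for (C1). For (C2), the vector $\tau^T$ is a pre-fixed point of the termination equations for $T^*$, so $\tau^{T^*}\le\tau^T$. For (C3), every $T$-ranking is a $T^*$-ranking. Lemma C.4 excludes such a failure, which proves the claim.

The algorithm stops after at most $3n$ decrements, and then $T=T^*$ by Lemma C.5. Apart from the termination queries in (C2), it runs in polynomial time. These queries introduce no new kind of choice. The complexity bounds follow from Theorem C.1, since NP ∩ coNP is closed under polynomial-time Turing reductions.

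For the converse reduction, the termination value of $X$ in a program without exits is $\mathrm{val}(X;\mathbf{exit}(1))$. ∎

## D Proof of Theorem 6.4

### D.1 Outline of the Proof

A FRACTRAN instance consists of a finite list of positive fractions and an integer $n_0\ge1$. The successor $s(n)$ of an integer $n\ge1$ is $qn$, where $q$ is the first fraction for which $qn$ is an integer. If there is no such fraction, then $n$ is *halting*. It is $\Sigma^0_1$-complete to decide whether the orbit of $n_0$ reaches a halting integer [7, 8].

Let $K$ be the product of the denominators. The fraction used at $n$ depends only on $n\bmod K$. Multiplying every fraction by one integer coprime to $K$ does not change which fractions are used along the orbit. So we may assume that $s(n)\ge4n$ whenever $s(n)$ is defined.

Let $D$ be the orbit of $n_0$, and put
$$\theta^*=\sum_{n\in D}4^{-n}.$$
We construct a one-player program in which $\theta^*$ is the difference of two values. Another difference of values will detect whether $D$ contains a halting integer.

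### D.2 Proofs

**Reading digits.** Let
$$\chi(y)=8\Big((y-\tfrac18)^+-(y-\tfrac14)^+-(y-\tfrac38)^++(y-\tfrac12)^+\Big).$$
This function takes values in $[0,1]$, vanishes outside $[\frac18,\frac12]$, and equals 1 on $[\frac14,\frac38]$. For $n\ge1$ and real $\theta$, put
$$\chi_n(\theta)=\sum_{j=0}^{N-1}\chi(N\theta-j),\qquad\text{where }N=4^{n-1}.$$
The summands have disjoint supports, so $\chi_n$ is $(2\cdot4^n)$-Lipschitz. The fractional part of $N\theta^*$ lies in $[\frac14,\frac13]$ if $n\in D$, and in $[0,\frac1{12}]$ otherwise. Hence $\chi_n(\theta^*)$ is 1 for $n\in D$ and 0 for $n\notin D$.

**The program.** The only player choice is
$$C:=\big(A^++_{1/2}\mathbf{exit}(0)\big)\sqcup\big(A^-+_{1/2}\mathbf{skip}\big),$$
where $A^\pm$ are defined below. Throughout the construction, $k$ denotes an arbitrary fixed point of $\Phi$ for the finished program.

For a procedure $W$, put $W\langle0\rangle=W$. For $i\ge1$, let $W\langle i\rangle$ be the uniform lottery over the programs
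$$W;\Big(\mathbf{skip}+_{4^{-i}}\mathbf{exit}\big(j/(4^i-1)\big)\Big),\qquad 0\le j<4^i.$$
Define the averaging operator $(Uh)(v)=\frac14\sum_{j=0}^3h((v+j)/4)$. Then
$$k_{W\langle i\rangle}(v)=4^{-i}\sum_{j=0}^{4^i-1}k_W\big((v+j)/4^i\big)=(U^ik_W)(v).$$

Call a rational sequence $(\pi_n)_{n\ge1}$ *admissible* if $0\le\pi_n\le2\cdot16^{-n}$ and there are rationals $\rho_j\in(0,1)$ with $\pi_{j+Ki}=\pi_j\rho_j^i$ for $1\le j\le K$ and $i\ge0$. For such a sequence, introduce fresh procedures
$$L_j:=L_j\langle K\rangle+_{\rho_j}C\langle j-1\rangle .$$
The operator $U$ is nonexpansive in the supremum norm, so this equation forces
$$k_{L_j}=(1-\rho_j)\sum_{i\ge0}\rho_j^i\,U^{j-1+Ki}k_C.$$

For a rational $e\in[0,\frac14]$, let $M_{\pi,e}$ call $L_j$ with probability $\pi_j/(1-\rho_j)$, run $\mathbf{exit}(1)$ with probability $e$, and run $\mathbf{exit}(0)$ otherwise. This is a valid lottery because $\sum_n\pi_n\le2/15$. We obtain
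$$k_{M_{\pi,e}}=e+\sum_{n\ge1}\pi_n\,U^{n-1}k_C .$$
Next, define
$$\begin{aligned}
M^+_{\pi,e}&:=\big(M_{\pi,e};\mathbf{exit}(\tfrac18)\big)+_{1/2}\big(M_{\pi,e};\mathbf{exit}(\tfrac12)\big),\\
M^-_{\pi}&:=\big(M_{\pi,0};\mathbf{exit}(\tfrac14)\big)+_{1/2}\big(M_{\pi,0};\mathbf{exit}(\tfrac38)\big).
\end{aligned}$$
The components of $k$ at these two procedures are constant functions, which we identify with numbers.

We use two sequences:
$$\pi_n=\begin{cases}0&n\text{ halting},\\2\cdot16^n\cdot4^{-s(n)}&\text{otherwise},\end{cases}\qquad
\pi'_n=\begin{cases}2\cdot16^{-n}&n\text{ halting},\\0&\text{otherwise}.\end{cases}$$
Both are admissible. For $\pi$, the size bound follows from $s(n)\ge4n$. On a residue class that uses the fraction $q$, the ratio is $4^{2K-qK}$, which is rational because $qK$ is an integer. We complete the program by setting
$$A^+=M^+_{\pi,4^{-n_0}},\qquad A^-=M^-_\pi,\qquad B^+=M^+_{\pi',0},\qquad B^-=M^-_{\pi'}.$$
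This is a finite program, computable from the FRACTRAN instance.

**Lemma D.1.** The operator $\Phi$ of this program has exactly one fixed point, and
$$\mathrm{val}(B^+)-\mathrm{val}(B^-)=\sum_{n\in D,\ n\text{ halting}}256^{-n}.$$

*Proof.* Put $\alpha^\pm=k_{A^\pm}$ and $\theta=\alpha^+-\alpha^-$. Then
$$k_C(v)=\tfrac12\max(\alpha^+,\alpha^-+v)=\tfrac12\big(\alpha^-+v+(\theta-v)^+\big).$$
With $N=4^{n-1}$, it follows that $(U^{n-1}k_C)(x)$ is an affine function of $x$ plus
$$\frac1{2N^2}\sum_{j=0}^{N-1}(N\theta-j-x)^+.$$

Take the average over $x\in\{\frac18,\frac12\}$ and subtract the average over $x\in\{\frac14,\frac38\}$. The affine part cancels. What remains is $\chi_n(\theta)/(32N^2)=\chi_n(\theta)/(2\cdot16^n)$. Therefore
$$\theta=4^{-n_0}+\sum_{n\text{ not halting}}4^{-s(n)}\chi_n(\theta),\qquad
k_{B^+}-k_{B^-}=\sum_{n\text{ halting}}256^{-n}\chi_n(\theta).\tag{F}$$

The right-hand side of the first equation is a contraction in $\theta$, with Lipschitz constant at most $\sum_{n\ge1}4^{-4n}\cdot2\cdot4^n=2/63$. The number $\theta^*$ solves this equation, because $s$ maps the non-halting elements of $D$ bijectively onto $D\setminus\{n_0\}$. Hence $\theta=\theta^*$. The second equation of (F), with $k=f$, gives the stated formula.

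With $\theta$ fixed, the equation for $\alpha^-$ is affine in $\alpha^-$, with coefficient $\frac12\sum_n\pi_n<1$. So $\alpha^-$ is determined. This determines $k_C$, and hence every component of $k$. ∎

*Proof of hardness in Theorem 6.4.* By Lemma D.1, $\mathrm{val}(B^+)\ge\mathrm{val}(B^-)$, with strict inequality exactly when the FRACTRAN instance halts. This proves (1).

For (2), form a disjoint *dual* copy of the program by replacing $\sqcup$ with $\sqcap$ and each $\mathbf{exit}(e)$ with $\mathbf{exit}(1-e)$. Write $\overline X$ for the copy of $X$. The assignment
$$k_{\overline X}(v)=1-k_X(1-v)$$
is a bijection between the fixed points of the two programs. Both fixed points are therefore unique. Since $f_{B^\pm}$ are constant, we get $\mathrm{val}(\overline{B^\pm})=1-\mathrm{val}(B^\pm)$.

Consider the programs $B^++_{1/2}\overline{B^-}$ and $B^-+_{1/2}\overline{B^+}$. If the instance does not halt, both have value $1/2$. If it halts, the first has value above $1/2$ and the second has value below $1/2$. An initial lottery with $\mathbf{exit}(0)$ or $\mathbf{exit}(1)$ moves the threshold to any other rational $q\in(0,1)$. ∎

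**Remark D.2.** For a non-halting instance, $\theta^*$ is irrational, and its truncations approximate it with exponent at least 4. Roth's theorem [17] states that irrational algebraic numbers have approximation exponent 2, so $\theta^*$ is transcendental. At least one of $\mathrm{val}(A^+)$ and $\mathrm{val}(A^-)$ is then transcendental, whereas termination values of BPA games are always algebraic.
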